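\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{matheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[Generic Sets in Supercompact Prikry Extensions]{On the Size and Number of Generic Sets in Supercompact Prikry Extensions}
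\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be $\lambda$-supercompact, where $\lambda>\kappa$, $\cf(\lambda)\geq\kappa$ and $2^{<\lambda}=\lambda$. We determine all $\mu=\mu^{<\kappa}$ and $\nu$ such that every ${<}\kappa$-support iteration of $\nu$ many ${<}\kappa$-strategically closed forcings of size at most $\mu$ is a projection of the $\lambda$-supercompact Prikry forcing. One can take $\nu=2^\lambda$ if $\cf(\lambda)>\kappa$, and only $\nu<\lambda$ if $\cf(\lambda)=\kappa$. One can take $\mu=\lambda$ exactly when $\lambda$ is regular and is not the successor of a singular of cofinality below $\kappa$. This extends a theorem of Benhamou and Goldberg, who treated a single forcing under a diamond assumption. Finally, we show that the cardinal arithmetic cannot be omitted: for regular $\lambda$, it is consistent that $\kappa$ is supercompact and no $\lambda$-supercompact Prikry forcing adds even one Cohen subset of $\kappa$.
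\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the forcings which have generic filters in a supercompact Prikry extension. For the classical Prikry forcing with a normal measure there are very few of them: by Gitik-Kanovei-Koepke \cite{GKK}, every nontrivial intermediate model is again a Prikry extension. Without normality there can be many more. Benhamou-Gitik-Hayut \cite{BGH} studied the distributive forcings of size $\kappa$ which arise in this way, and Benhamou-Gitik \cite{BGi} showed that $Add(\kappa,\kappa^+)$ consistently arises.

Now let $\U$ be a normal ultrafilter on $P_\kappa(\lambda)$, where $\lambda>\kappa$, and let $Pr(\U)$ be the associated Prikry forcing. It is folklore that $Pr(\U)$ projects onto every $\kappa$-distributive $\Q$ with $2^{|\Q|}\leq\lambda$. Benhamou-Thei-Weltsch \cite{BTW} asked about forcings of size $\lambda$, and in particular about $Col(\kappa,\lambda)$. Our starting point is the first main theorem of \cite{BGo}.

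\begin{theorem}[Benhamou-Goldberg]\label{thm:BG}
Suppose that $\lambda>\kappa$ is regular, is not the successor of a singular of cofinality below $\kappa$, and satisfies $\diamondsuit(S^\lambda_{\geq\kappa})$. If $\U$ is a normal ultrafilter on $P_\kappa(\lambda)$, then each ${<}\kappa$-strategically closed forcing of size at most $\lambda$ is a weak projection of $Pr(\U)$.
\end{theorem}

This suggests three questions.

\begin{question}\label{q:intro}\ {}
\begin{enumerate}
\item The forcing $Pr(\U)$ has size $2^\lambda$. Does the theorem extend to forcings of that size?
\item What happens for the remaining cardinals $\lambda$, in particular for singular ones?
\item Does the theorem hold in ZFC, at least for some $\U$?
\end{enumerate}
\end{question}

We assume throughout that $\cf(\lambda)\geq\kappa$. Nothing is lost, since for $\cf(\lambda)<\kappa$ a normal ultrafilter on $P_\kappa(\lambda)$ is isomorphic to one on $P_\kappa(\lambda^+)$. Call $\lambda$ \emph{exceptional} if it is singular or the successor of a singular of cofinality below $\kappa$. A \emph{$(\mu,\nu)$-iteration} is a ${<}\kappa$-support iteration whose length has cardinality at most $\nu$, and whose iterands are forced to be ${<}\kappa$-strategically closed and of size at most $|\mu|$. Products with ${<}\kappa$-support are a special case. Our first result answers (1) and (2).

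\begin{matheorem}\label{main1}
Suppose that $\lambda>\kappa$, $\cf(\lambda)\geq\kappa$ and $2^{<\lambda}=\lambda$. Let $\U$ be a normal ultrafilter on $P_\kappa(\lambda)$, and let $\mu=\mu^{<\kappa}\geq\kappa$ and $\nu\geq1$ be cardinals. The following are equivalent:
\begin{enumerate}
\item Every $(\mu,\nu)$-iteration is a projection of $Pr(\U)$.
\item The ${<}\kappa$-support product of $\nu$ copies of $Col(\kappa,\mu)$ is a weak projection of $Pr(\U)$.
\item Both of the following hold:
\begin{enumerate}
\item $\mu<\lambda$, or $\mu=\lambda$ and $\lambda$ is not exceptional;
\item $\nu\leq2^\lambda$ if $\cf(\lambda)>\kappa$, and $\nu<\lambda$ if $\cf(\lambda)=\kappa$.
\end{enumerate}
\end{enumerate}
\end{matheorem}

Since diamond implies $2^{<\lambda}=\lambda$, Theorem \ref{thm:BG} follows from the case $\mu=\lambda$, $\nu=1$. Under its hypotheses we may now take $\nu=2^\lambda$. Thus $Pr(\U)$ adds mutually generic filters for all the forcings in Theorem \ref{thm:BG} at once, and it projects onto $Add(\kappa,2^\lambda)$. The last assertion also holds for exceptional $\lambda=2^{<\lambda}$ of cofinality above $\kappa$.

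Each direction needs only part of the hypotheses. The implication $(3)\Rightarrow(1)$ holds for the tree Prikry forcing of any fine $\kappa$-complete ultrafilter. The obstruction at exceptional cardinals requires no cardinal arithmetic: for such $\lambda$, every intermediate model which collapses $\lambda$ to $\kappa$ also singularizes $\kappa$ (Theorem \ref{thm:collapse}). Previously, the conclusion of Theorem \ref{thm:BG} was known to fail at $\lambda=\rho^+$ when $\cf(\rho)<\kappa$ and $\rho$ is a limit of $\rho$-strongly compact cardinals \cite[Section 5]{BGo}.

The answer to (3) is negative, even for forcings of size $\kappa$.

\begin{matheorem}\label{main2}
Let $\kappa$ be supercompact and let $\lambda>\kappa$ be regular. There is a generic extension, preserving cofinalities $\geq\kappa$ and the value of $2^\lambda$, in which $\kappa$ is supercompact and $Add(\kappa,1)$ is not a weak projection of $Pr(\U)$ for any normal ultrafilter $\U$ on $P_\kappa(\lambda)$.
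\end{matheorem}

Starting from GCH, we see that the assumption $2^{<\lambda}=\lambda$ cannot be weakened to $2^{<\lambda}\leq\lambda^+$. Together these results settle the question of \cite{BTW} about $Col(\kappa,\lambda)$. The answer is negative for exceptional $\lambda$. For the other $\lambda$ it is positive under GCH and can be forced to be negative.

\section{Preliminaries}

\subsection{Forcing preliminaries}
We write $q\leq p$ when $q$ is stronger than $p$, and every forcing has a weakest condition $\one$. We say that $\Q$ is a \emph{weak projection} of $\PP$ if some $\PP$-name $\dot H$ is forced to be a $V$-generic filter on $\Q$. It is a \emph{projection} if, in addition, each $q\in\Q$ is forced into $\dot H$ by some condition. These properties are equivalent to the existence of a weak projection, respectively a projection, from $\PP$ to the Boolean completion $RO(\Q)$; see \cite[Section 2]{BTW}.

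In the game $G_\gamma(\Q)$, Bad chooses a starting condition. Then, at each round $i<\gamma$, Good must play a lower bound for everything played so far, and Bad plays an extension of it. The forcing is \emph{$\gamma$-strategically closed} if Good has a strategy for surviving all rounds. It is \emph{${<}\kappa$-strategically closed} if this holds for every $\gamma<\kappa$. The latter property is preserved by ${<}\kappa$-support iterations and implies $\kappa$-distributivity. For this and the other standard facts on iterations, see \cite{Cum}.

\subsection{The strongly compact and supercompact Prikry forcing}
Let $\kappa$ be uncountable and let $\U$ be a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$, with ultrapower $j\colon V\to M$. ``Almost all'' refers to $\U$. If $|S|\leq\lambda$, then $j[S]$ is contained in a set $Z\in M$ with $|Z|^M<j(\kappa)$. If $\U$ is normal, then $[\mathrm{id}]_\U=j[\lambda]$ and $M$ is closed under $\lambda$-sequences.

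\begin{fact}[Solovay \cite{Sol}]\label{fact:solovay}\ {}
\begin{enumerate}
\item If $\delta\leq\lambda$ is a cardinal and $\cf(\delta)\geq\kappa$, then $\delta^{<\kappa}=\delta$. Hence $\delta^{<\kappa}<\lambda$ for all $\delta<\lambda$, unless $\lambda$ is the successor of a singular of cofinality below $\kappa$.
\item If $\lambda$ is regular and $\U$ is normal, then $x\mapsto\sup x$ is injective on a set in $\U$.
\end{enumerate}
\end{fact}

Write $x\prec y$ if $x\subseteq y$ and $|x|<|y\cap\kappa|$. A \emph{stem} is a finite $\prec$-increasing sequence from $P_\kappa(\lambda)$; there are $\lambda$ stems. A condition in $Pr_T(\U)$ is a tree of stems with a trunk $s$, such that the set of immediate successors of each node extending $s$ belongs to $\U$. The order is inclusion, and an extension is \emph{direct} if it has the same trunk. For normal $\U$ we use the equivalent forcing $Pr(\U)$, whose conditions are pairs $(s,A)$ with $s$ a stem and $A\in\U$.

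Given a generic $G$, we denote the Prikry sequence by $\langle x_n\mid n<\omega\rangle$ and put $s_n=\langle x_0,\dots,x_{n-1}\rangle$. We use the following facts from \cite{Git}.
\begin{itemize}
\item The forcing is $\lambda^+$-cc, has the Prikry property, and adds no bounded subsets of $\kappa$.
\item $\bigcup_nx_n=\lambda$, so $|\lambda|=\kappa$ in $V[G]$.
\item If $\langle A_s\mid s\text{ a stem}\rangle\in V$ consists of sets in $\U$, then $x_n\in A_{s_n}$ for all large $n$.
\end{itemize}
If $\U$ is normal, then $\kappa_n=x_n\cap\kappa$ is an ordinal for all large $n$.

\begin{fact}[Folklore]\label{fact:small}
If $\Q$ is $\kappa$-distributive and $2^{|\Q|}\leq\lambda$, then $\Q$ is a projection of $Pr_T(\U)$.
\end{fact}
\begin{proof}
List the dense open sets as $\langle D_\xi\mid\xi<\lambda\rangle$. Let $x\mapsto q_{\langle x\rangle}$ be onto $\Q$, and for nonempty $s$ choose $q_{s^\frown x}\leq q_s$ in $\bigcap_{\xi\in x}D_\xi$. The conditions $q_{s_n}$ generate a generic filter.
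\end{proof}

For normal $\U$, write $s\Vdash^*\varphi$ if $(s,A)\Vdash\varphi$ for some $A\in\U$. All our negative results use the next lemma.

\begin{lemma}\label{lem:decide}
Suppose that $\U$ is normal. In $V$, fix sentences $\varphi_{s,\alpha}$ of the forcing language, for stems $s$ and $\alpha<\lambda$. Then for all large $n$ and all $\alpha\in x_n$,
\[V[G]\models\varphi_{s_n,\alpha}\iff s_n\Vdash^*\varphi_{s_n,\alpha}.\]
\end{lemma}
\begin{proof}
Choose $A_{s,\alpha}\in\U$ such that $(s,A_{s,\alpha})$ decides $\varphi_{s,\alpha}$. Let $A$ be the set of those $x$ which belong to $A_{s,\alpha}$ whenever $s^\frown x$ is a stem and $\alpha\in x$. By normality, $A\in\U$. Suppose that $x_m\in A$ for all $m\geq n$, and let $\alpha\in x_n$. Then $x_m\in A_{s_n,\alpha}$ for all $m\geq n$, so $(s_n,A_{s_n,\alpha})\in G$.
\end{proof}

\section{Constructing generic filters for long iterations}

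The goal of this section is the following theorem.

\begin{theorem}\label{thm:positive}
Suppose that $2^{<\lambda}=\lambda$ and $\cf(\lambda)>\kappa$, and let $\U$ be a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$. Let $\mu=\mu^{<\kappa}\geq\kappa$, where either $\mu<\lambda$, or $\mu=\lambda$ is not exceptional. Then every $(\mu,2^\lambda)$-iteration is a projection of $Pr_T(\U)$.
\end{theorem}

As in Woodin's construction and its adaptation in \cite[Section 3]{BGo}, we work in $M$ and meet traces of dense sets in increasing order of their height below $\lambda$. We meet all the traces, so no guessing is needed. The main difficulty is that the forcing has $2^\lambda$ coordinates, which cannot be covered by one condition in $M$. We therefore label the coordinates by branches through ${}^{<\lambda}2$ and assign values to whole cones of branches, as in the Engelking-Kar\l owicz theorem \cite{EK}. These values may be overwritten later. Those which matter can be protected, because the tree has only $\lambda$ nodes.

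\subsection{Reduction to a product of trees}
Let $\Gamma$ be the set of uncountable regular cardinals below $\kappa$. For $\gamma\in\Gamma$ and sets $B,Y$, let $\T_\gamma(B,Y)$ consist of the partial functions $w$ from $B$ to ${}^{<\gamma}Y$ of size less than $\kappa$. Put $w'\leq w$ if $\dom(w')\supseteq\dom(w)$ and $w'(b)\supseteq w(b)$ for all $b\in\dom(w)$.

Fix an injection $c$ from $\{(\gamma,t)\mid\gamma\in\Gamma,\ t\in{}^{<\gamma}\mu\}$ into the odd ordinals below $\mu$. It will be used to pass from a game to a longer one.

\begin{lemma}\label{lem:trees}
Let $\mu=\mu^{<\kappa}\geq\kappa$, and let $\PP$ be a $(\mu,|I|)$-iteration along a well-ordered set $I$. There are maps $e_\gamma\colon\T_\gamma(I,\mu)\to\PP$, for $\gamma\in\Gamma$, such that:
\begin{enumerate}
\item $e_\gamma$ is order preserving and $e_\gamma(\emptyset)=\one$.
\item If $p\leq e_\gamma(w)$, then $e_\gamma(w')\leq p$ for some $w'\leq w$.
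\item Suppose that $\gamma'<\gamma$ and $w\in\T_{\gamma'}(I,\mu)$. Define $\hat w$ on $\dom(w)$ by $\hat w(b)=\langle c(\gamma',w(b))\rangle$. Then $e_\gamma(\hat w)\leq e_{\gamma'}(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First consider a single ${<}\kappa$-strategically closed forcing, enumerated as $\Q=\{q_\xi\mid\xi<\mu\text{ even}\}$. We define $f_\gamma\colon{}^{<\gamma}\mu\to\Q$ by recursion on $\gamma\in\Gamma$. Put $f_\gamma(\emptyset)=\one$. Read a nonempty $t$ as a partial run of $G_\gamma(\Q)$ in which Good follows a fixed winning strategy:
\begin{itemize}
\item The starting condition is $q_{t(0)}$ if $t(0)$ is even, is $f_{\gamma'}(t')$ if $t(0)=c(\gamma',t')$ with $\gamma'<\gamma$, and is $\one$ otherwise.
\item Each later entry $\xi$ gives Bad's next move. It is $q_\xi$ if this is defined and legal, and otherwise Bad repeats Good's last move.
\end{itemize}
Let $f_\gamma(t)$ be Good's next move. Then $f_\gamma$ is order preserving, $f_\gamma(t^\frown\xi)\leq q_\xi$ whenever $q_\xi\leq f_\gamma(t)$, and $f_\gamma(\langle c(\gamma',t')\rangle)\leq f_{\gamma'}(t')$ for $\gamma'<\gamma$.

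Let $\PP_b$ be the iteration below $b\in I$. It adds no elements to ${}^{<\kappa}\mu$, so we can choose $\PP_b$-names $\dot f^b_\gamma$ for such maps into the iterand at $b$. Let $e_\gamma(w)$ have the value $\dot f^b_\gamma(w(b))$ at each $b\in\dom(w)$, and be trivial elsewhere. Then (1) and (3) hold.

For (2), we build decreasing sequences $\langle p_n\rangle$ and $\langle w_n\rangle$, starting with $p$ and $w$, such that $p_n\leq e_\gamma(w_n)$, $\dom(w_{n+1})=\supp(p_n)\cup\dom(w_n)$, and for all $b\in\dom(w_{n+1})$,
\begin{equation}\label{eq:interleave}
p_{n+1}\res b\Vdash p_{n+1}(b)\leq\dot f^b_\gamma(w_{n+1}(b))\leq p_n(b).
\end{equation}
Given $p_n$ and $w_n$, read $w_n(b)$ as $\emptyset$ where it is undefined. For each $b\in\supp(p_n)\cup\dom(w_n)$, choose a $\PP_b$-name $\dot t_b$ for an extension of $w_n(b)$ such that $p_n\res b\Vdash\dot f^b_\gamma(\dot t_b)\leq p_n(b)$. The names $\dot f^b_\gamma(\dot t_b)$ form a condition below $p_n$. By distributivity it has an extension $p_{n+1}$ which decides every $\dot t_b$. Let $w_{n+1}(b)$ be the decided value. It is already decided by $p_{n+1}\res b$, so \eqref{eq:interleave} holds.

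Let $w'$ be the coordinatewise union of the $w_n$. It belongs to $\T_\gamma(I,\mu)$, as $\cf(\gamma)>\omega$. By induction on $b$, using \eqref{eq:interleave}, we have $e_\gamma(w')\res b\leq p_n\res b$ for all $n$ simultaneously. The same induction gives $e_\gamma(w')\leq p$.
\end{proof}

If the iterands are ground model forcings, the maps $f^b_\gamma$ can be chosen in $V$. The lemma then shows that the product is dense in the iteration.

\subsection{Patterns}
For the rest of the section assume the hypotheses of Theorem \ref{thm:positive}, and fix a $(\mu,2^\lambda)$-iteration $\PP$. After adding trivial iterands, we may assume that it runs along a well-ordering of $I={}^\lambda2$. Fix $\vec e=\langle e_\gamma\mid\gamma\in\Gamma\rangle$ as in Lemma \ref{lem:trees}.

\begin{definition}
A \emph{pattern} consists of a cardinal $\gamma_r\in\Gamma$ and a function $r\colon I\to{}^{<\gamma_r}\mu$ with the following property: for some $A\subseteq{}^{<\lambda}2$ of size less than $\kappa$, the value $r(b)$ depends only on $\{u\in A\mid u\subseteq b\}$. We denote the pattern by $r$, and put
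\[F(r)=\{p\in\PP\mid e_{\gamma_r}(r\res a)\leq p\text{ for some }a\in P_\kappa(I)\}.\]
\end{definition}

Each $F(r)$ is a filter. Since $\kappa$ is inaccessible, a pattern takes fewer than $\kappa$ values, and there are at most $(2^{<\lambda})^{<\kappa}=\lambda$ patterns. Moreover, every $p\in\PP$ belongs to some $F(r)$. To see this, take $w$ with $e_{\omega_1}(w)\leq p$. The branches in $\dom(w)$ have distinct restrictions to some $\alpha<\lambda$, so $w$ is the restriction of a pattern.

Fix a sufficiently large regular $\theta$.

\begin{definition}
Let $r$ be a pattern and let $D\subseteq\PP$ be dense open. A set $Y\subseteq\mu$ \emph{captures} $(r,D)$ if there is $\MM\prec H_\theta$ such that:
\begin{enumerate}
\item $\kappa,\lambda,\mu,\PP,\vec e,c,r,D\in\MM$;
\item $\MM$ is closed under ${<}\kappa$-sequences and $|\MM|<\cf(\lambda)$;
\item $Y\cap\alpha=\MM\cap\mu$, where $\alpha=\sup(\MM\cap\lambda)$.
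\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:capture}
There are sets $Y_x\subseteq\mu$, for $x\in P_\kappa(\lambda)$, such that each pair $(r,D)$ is captured by $Y_x$ for almost all $x$.
\end{lemma}
\begin{proof}
Suppose that $\lambda$ is regular. Then $Y=\mu$ captures every pair. If $\mu<\lambda$, take $\MM$ of size $\mu$ with $\mu\subseteq\MM$. If $\mu=\lambda$, then $\delta^{<\kappa}<\lambda$ for all $\delta<\lambda$, and the union of a suitable chain of length $\kappa$ gives $\MM$ with $\MM\cap\lambda\in\lambda$.

Suppose that $\lambda$ is singular. Then $\mu<\lambda$, and $\lambda$ is a strong limit by $2^{<\lambda}=\lambda$ and K\"onig's theorem. Let $\mathcal C_{r,D}\subseteq P(\mu)$ be the collection of sets capturing $(r,D)$. Any fewer than $\kappa$ of these collections have a common member: take $\MM\cap\mu$, where $\MM$ has size $\kappa$, is closed under ${<}\kappa$-sequences, and contains all the parameters involved. There are at most $2^{2^\mu}<\lambda$ distinct collections. List them with repetitions as $\langle\mathcal C_\xi\mid\xi<\lambda\rangle$, and choose $Y_x\in\bigcap_{\xi\in x}\mathcal C_\xi$.
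\end{proof}

The next lemma is the heart of the construction.

\begin{lemma}\label{lem:key}
Let $r$ be a pattern and let $Y\subseteq\mu$. There are patterns $\Phi(r,Y,x)$, for $x\in P_\kappa(\lambda)$, such that:
\begin{enumerate}
\item If $p\in F(r)$, then $p\in F(\Phi(r,Y,x))$ for almost all $x$.
\item If $Y$ captures $(r,D)$, then $F(\Phi(r,Y,x))\cap D\neq\emptyset$ for almost all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \L o\'s's theorem, it suffices to find a pattern $R$ of $M$ whose filter contains $j[F(r)]$ and meets $j(D)$ whenever $Y$ captures $(r,D)$.

A \emph{task} for $r,Y$ is a triple $(\alpha,C,\vec E)$ such that:
\begin{itemize}
\item $\alpha<\lambda$, the value $r(b)$ depends only on $b\res\alpha$, and $c(\gamma_r,r(b))\in Y\cap\alpha$ for all $b\in I$;
\item $C\subseteq{}^\alpha2$;
\item $\vec E=\langle E_\gamma\mid\gamma\in\Gamma\rangle$, where $E_\gamma$ is dense in $\T_\gamma(C,Y\cap\alpha)$.
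\end{itemize}
Since $|H_\lambda|=2^{<\lambda}=\lambda$, there is $Z\in M$ with $j[H_\lambda]\subseteq Z$ and $|Z|^M<j(\kappa)$. Let $\delta=\sup j[\lambda]$.

Work in $M$. Consider the tasks for $j(r),j(Y)$ which belong to $Z$ and whose first coordinate is below $\delta$. List them as $\langle(\alpha_i,C_i,\vec E^i)\mid i<\eta\rangle$, with the $\alpha_i$ nondecreasing. Then $\eta<j(\kappa)$. Fix $\gamma^*\in j(\Gamma)$ above $\eta$ and $\gamma_r$.

We define patterns $R_i$ for $i\leq\eta$, all with the cardinal $\gamma^*$, and conditions $w_i\in E^i_{\gamma^*}$ for $i<\eta$. Put
\[K_i=\{\emptyset\}\cup\bigcup_{l<i}\dom(w_l).\]
We maintain that, for $i\leq l<\eta$, the value $R_i(b)$ depends only on $b\res\alpha_l$ and is a sequence from $j(Y)\cap\alpha_l$. Start with
\[R_0(b)=\langle j(c)(\gamma_r,j(r)(b))\rangle.\]

Suppose that $R_i$ is defined and $i<\eta$. Call $u\in C_i$ \emph{protected} if there are a function $g\in Z$ and $v\in K_i\cap\dom(g)$ such that $g(v)$ is a binary sequence extending $u$. Each pair $(g,v)$ protects at most one node, so fewer than $j(\kappa)$ nodes are protected. Assign to each protected $u$ the common value of $R_i$ on the branches extending $u$. This defines a condition in $\T_{\gamma^*}(C_i,j(Y)\cap\alpha_i)$. Extend it to some $w_i\in E^i_{\gamma^*}$, and put
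\[R_{i+1}(b)=\begin{cases}w_i(b\res\alpha_i)&\text{if }b\res\alpha_i\in\dom(w_i),\\ R_i(b)&\text{otherwise.}\end{cases}\]

At a limit $i$, if a final segment of $\langle R_l(b)\mid l<i\rangle$ is $\subseteq$-increasing, let $R_i(b)$ be the union of that segment. Otherwise let $R_i(b)=\emptyset$. The length of $R_i(b)$ is below $\gamma^*$, because $\gamma^*$ is regular and $i<\gamma^*$.

If $A$ witnesses that $r$ is a pattern, then $j(A)\cup K_i$ witnesses that $R_i$ is a pattern. This completes the recursion. Put $R=R_\eta$ and return to $V$.

\begin{claim}\label{claim:protect}
In $V$, let $\alpha<\lambda$, let $C\subseteq{}^\alpha2$ have size less than $\lambda$, and let $h\colon C\to I$. If $v\in K_i\cap j(C)$ and $b=j(h)(v)$, then $\langle R_l(b)\mid i\leq l\leq\eta\rangle$ is $\subseteq$-increasing.
\end{claim}
\begin{proof}
Let $i\leq l<\eta$. As $\alpha_l<\delta$, there is $\beta<\lambda$ with $\alpha_l<j(\beta)$. The function $h_\beta\colon u\mapsto h(u)\res\beta$ belongs to $H_\lambda$. Hence $g=j(h_\beta)\in Z$, and $g(v)=b\res j(\beta)$ extends $b\res\alpha_l$. So if $b\res\alpha_l\in C_l$, this node is protected at stage $l$. In any case $R_{l+1}(b)\supseteq R_l(b)$. By induction, unions are then taken at all limit stages above $i$.
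\end{proof}

Let $p\in F(r)$, say $e_{\gamma_r}(r\res a)\leq p$. For $b\in a$, apply the claim with $i=0$, $C=\{\emptyset\}$ and $h(\emptyset)=b$. It gives $R(j(b))\supseteq R_0(j(b))$. Since $j(a)=j[a]$, Lemma \ref{lem:trees}(1),(3) yield
\[j(\vec e)_{\gamma^*}(R\res j(a))\leq j(\vec e)_{\gamma^*}(R_0\res j(a))\leq j(e_{\gamma_r}(r\res a))\leq j(p).\]
So $j(p)$ is in the filter of $R$.

Next suppose that $\MM$ witnesses that $Y$ captures $(r,D)$. Put $\alpha=\sup(\MM\cap\lambda)<\lambda$ and $B=\MM\cap I$. By elementarity, $b\mapsto b\res\alpha$ is injective on $B$. Let $C$ be its range and let $h\colon C\to B$ be its inverse. For $\gamma\in\Gamma$, the closure of $\MM$ gives
\[\T_\gamma(I,\mu)\cap\MM=\T_\gamma(B,Y\cap\alpha).\]
The set $e_\gamma^{-1}[D]$ is dense by Lemma \ref{lem:trees}(2), and it belongs to $\MM$. Therefore
\[E_\gamma=\{w\in\T_\gamma(C,Y\cap\alpha)\mid e_\gamma(w\circ h^{-1})\in D\}\]
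is dense in $\T_\gamma(C,Y\cap\alpha)$. The range of $r$ is a subset of $\MM$, and so is some set witnessing that $r$ is a pattern. Thus $(\alpha,C,\vec E)$ is a task. Its transitive closure has size at most $|\MM|+|\alpha|<\lambda$, so its image under $j$ appears in our list, say at position $i$.

Let $v\in\dom(w_i)$ and $b=j(h)(v)$. Then $b\res\alpha_i=v$, so $R_{i+1}(b)=w_i(v)$. As $v\in K_{i+1}$, the claim gives $R(b)\supseteq w_i(v)$. Hence, with $a=j(h)[\dom(w_i)]$, we have $R\res a\leq w_i\circ j(h)^{-1}$. Since $w_i\in j(\vec E)_{\gamma^*}$ and $D$ is open, $j(\vec e)_{\gamma^*}(R\res a)\in j(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We assign a pattern $r_s$ to each nonempty stem $s$. Let $x\mapsto r_{\langle x\rangle}$ be onto the set of patterns. For $s$ of odd length put
\[r_{s^\frown\langle x\rangle}=r_s,\qquad r_{s^\frown\langle x,y\rangle}=\Phi(r_s,Y_x,y).\]
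Lemmas \ref{lem:capture} and \ref{lem:key} give the following.
\begin{enumerate}
\item[(A)] If $p\in F(r_s)$, then $p\in F(r_{s^\frown x})$ for almost all $x$.
\item[(B)] If $s$ has odd length and $D$ is dense open, then for almost all $x$, for almost all $y$, the filter $F(r_{s^\frown\langle x,y\rangle})$ meets $D$.
\end{enumerate}
Let $\dot H$ name the set of all $p\in\PP$ such that $p\in F(r_{s_n})$ for all large $n$.

If $p\in F(r_s)$, then every condition with trunk $s$ has a direct extension forcing $p\in\dot H$. Indeed, by (A) we can prune the tree level by level so that $p\in F(r_t)$ for every remaining node $t$ extending $s$. Together with (B), this shows that $\dot H$ is forced to meet every dense open set from $V$. It is also forced to be upwards closed and to consist of pairwise compatible conditions. Hence it is forced to be a generic filter. Finally, each $p\in\PP$ belongs to some $F(r_{\langle x\rangle})$, so it is forced into $\dot H$ by some condition.
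\end{proof}

\begin{remark}
Suppose that $2^\kappa=\kappa^+$ and that $\U$ is any fine $\kappa$-complete ultrafilter on $P_\kappa(\kappa^+)$. Then $Add(\kappa^+,1)$ is a projection of $Pr_T(\U)$, which answers the question about GCH in \cite[Section 3.1]{BGo}. The forcing $Add(\kappa,\kappa^{++})$ is a projection as well. This contradicts the assertion about $Add(\kappa,\kappa^{++})$ in the last corollary stated in the introduction of the preprint \cite{BTW}. We make no use of that corollary.
\end{remark}

\section{Singular cardinals and their successors}

In this section $\U$ is normal and $G\subseteq Pr(\U)$ is generic. Intermediate models are transitive models of ZFC.

\subsection{Collapsing $\lambda$}
The relevant feature of an exceptional $\lambda$ is that a typical $x$ is nearly determined by a bounded part of it.

\begin{lemma}\label{lem:fibers}
If $\lambda$ is exceptional, there are a cardinal $\rho$ with $\kappa\leq\rho<\lambda$ and a set $X\in\U$ such that every fiber of the map $x\mapsto x\cap\rho$ on $X$ has size less than $\lambda$.
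\end{lemma}
\begin{proof}
Suppose that $\lambda$ is singular. Let $\rho=\cf(\lambda)$, and let $\langle\lambda_i\mid i<\rho\rangle$ be increasing and cofinal in $\lambda$. The set $X=\{x\mid x\subseteq\lambda_{\sup(x\cap\rho)}\}$ satisfies $j[\lambda]\in j(X)$. Each fiber is contained in some $P_\kappa(\lambda_i)$, so it has size less than $\lambda$ by Fact \ref{fact:solovay}.

Suppose that $\lambda=\rho^+$ with $\cf(\rho)<\kappa$. By K\"onig's theorem there is a sequence $\vec z=\langle z_\alpha\mid\alpha<\lambda\rangle$ of distinct subsets of $\rho$ of size $\cf(\rho)$. Let
\[X=\{x\mid x=\{\alpha<\lambda\mid z_\alpha\subseteq x\}\}.\]
The map $x\mapsto x\cap\rho$ is injective on $X$. To see that $X\in\U$, note that $j(z_\alpha)=j[z_\alpha]\subseteq j[\lambda]$. Conversely, if $j(\vec z)_\beta\subseteq j[\lambda]$, then this set has size less than $\kappa$, so it is $j(z)$ for some $z$. By elementarity $z=z_\alpha$ for some $\alpha$, and then $\beta=j(\alpha)$.
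\end{proof}

\begin{theorem}\label{thm:collapse}
Suppose that $\lambda$ is exceptional and $V\subseteq N\subseteq V[G]$. If $|\lambda|^N=\kappa$, then $\kappa$ is singular in $N$. In particular, $Col(\kappa,\lambda)$ is not a weak projection of $Pr(\U)$.
\end{theorem}
\begin{proof}
Let $f\colon\lambda\to\kappa$ be an injection in $N$. Since $|\lambda|=\kappa$ in every generic extension, $f$ has a name $\dot f$ which every condition forces to be an injection from $\lambda$ to $\kappa$. For a stem $s$ define
\[\beta<_s\alpha\iff s\Vdash^*\dot f(\beta)<\dot f(\alpha).\]
This is a linear order on $\lambda$ by the Prikry property. It is a well-order, since countably many conditions with stem $s$ have a common extension.

Take $\rho$ and $X$ from Lemma \ref{lem:fibers}, and work in $V$. Fix $a\in P_\kappa(\rho)$. Let $\Sigma_a$ be the set of stems whose last entry $x$ belongs to $X$ and satisfies $x\cap\rho=a$. Fewer than $\kappa$ stems have a given last entry, so $\tau=|\Sigma_a|+\rho<\lambda$. For $s\in\Sigma_a$, let $P_s$ consist of the first $\tau$ elements of $(\lambda,<_s)$. Choose
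\[\alpha_a\in\lambda\setminus\bigcup_{s\in\Sigma_a}P_s.\]
By a recursion of length at most $\tau$, choose pairwise distinct $\beta_{s,\xi}\in P_s$ for $(s,\xi)\in\Sigma_a\times\rho$. Let $\pi_a\colon\lambda\to\rho$ satisfy $\pi_a(\beta_{s,\xi})=\xi$ for all these pairs. Let $\dot y_a$ be the natural name for
\[y_a=\{\pi_a(\beta)\mid f(\beta)<f(\alpha_a)\}.\]
Since $\beta_{s,\xi}<_s\alpha_a$, we have $s\Vdash^*\xi\in\dot y_a$ for all $s\in\Sigma_a$ and all $\xi<\rho$.

For large $n$ we have $x_n\in X$, and so $s_{n+1}\in\Sigma_{x_n\cap\rho}$. By Lemma \ref{lem:decide}, there is $m$ such that
\begin{equation}\label{eq:cover}
x_{n+1}\cap\rho\subseteq y_{x_n\cap\rho}\quad\text{for all }n\geq m.
\end{equation}
The function $a\mapsto y_a$ belongs to $N$, and each $y_a$ has size less than $\kappa$ there.

Suppose that $\kappa$ is regular in $N$. Then it is inaccessible in $N$, since no bounded subsets of $\kappa$ were added. Define in $N$
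\[W_0=x_m\cap\rho,\qquad W_{k+1}=\bigcup\{y_a\mid a\in P_\kappa(\rho)^V,\ a\subseteq W_k\}.\]
Each $W_k$ has size less than $\kappa$, and hence so does their union. But \eqref{eq:cover} gives $x_{m+k}\cap\rho\subseteq W_k$ by induction. So the union is $\rho\geq\kappa$, a contradiction.
\end{proof}

\subsection{Cofinality $\kappa$}
At strong limit cardinals of cofinality $\kappa$, Fact \ref{fact:small} accounts for all $\kappa$-distributive projections of size at most $\lambda$, in the following local sense.

\begin{theorem}\label{thm:cofkappa}
Suppose that $\lambda>\kappa$ is a strong limit cardinal of cofinality $\kappa$. If $|\Q|\leq\lambda$ and $H\in V[G]$ is $V$-generic for $\Q$, then there is $q\in H$ such that $|RO(\Q/q)|<\lambda$ in $V$. In particular, $Add(\kappa,\lambda)$ is not a weak projection of $Pr(\U)$.
\end{theorem}
\begin{proof}
Suppose not. By passing below a condition in $H$, we may assume that every nonzero element of $\mathbb B=RO(\Q)$ has at least $\lambda$ elements below it. Regard $H$ as an ultrafilter on $\mathbb B$, and fix a name $\dot H$ for it.

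\begin{claim}
If $R\subseteq\mathbb B\setminus\{0\}$ and $|R|<\lambda$, there is $\langle c_\xi\mid\xi<\lambda\rangle$ in $\mathbb B$ such that $r\wedge(c_\xi\mathbin\triangle c_\zeta)\neq0$ for all $r\in R$ and $\xi<\zeta<\lambda$.
\end{claim}
\begin{proof}
Say that $c$ \emph{splits} $R$ if $r\wedge c$ and $r-c$ are nonzero for all $r\in R$. It suffices to split every such $R$, for then we can recursively let $c_\zeta$ split $R\cup\{r\wedge c_\xi\mid r\in R,\ \xi<\zeta\}$.

Put $S(d)=\{r\in R\mid r\wedge d\neq0\}$ and $\tau=2^{|R|+\aleph_0}$. Below any given nonzero element, choose distinct $d_\xi$ for $\xi<(2^\tau)^+$. Color each pair $\xi<\zeta$ by $(S(d_\xi-d_\zeta),S(d_\zeta-d_\xi))$. The Erd\H os-Rado theorem gives a homogeneous triple, which we rename $d_0,d_1,d_2$. Each of the pairs
\[(d_0-d_1,\ d_1-d_2),\qquad(d_1-d_0,\ d_2-d_1)\]
consists of disjoint elements with the same value of $S$, and one of the pairs has nonzero join. Hence there is a maximal antichain of elements $a_k\vee a_k'$ with $a_k\wedge a_k'=0$ and $S(a_k)=S(a_k')$. Every $r\in R$ meets some $a_k\vee a'_k$, and then meets both $a_k$ and $a_k'$. So $\bigvee_ka_k$ splits $R$.
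\end{proof}

Let $\langle\lambda_i\mid i<\kappa\rangle$ be increasing and cofinal in $\lambda$. Let $\Sigma_i$ be the set of stems whose entries are subsets of $\lambda_i$. Write $\Q$ as an increasing union $\bigcup_{i<\kappa}R_i$ with $|R_i|<\lambda$. Apply the claim to $R_i$. Since $2^{|\Sigma_i|}<\lambda$, two terms $b_i,b_i'$ of the resulting sequence satisfy
\[s\Vdash^*b_i\in\dot H\iff s\Vdash^*b_i'\in\dot H\qquad\text{for all }s\in\Sigma_i.\]
Every $q\in\Q$ is compatible with $b_i\mathbin\triangle b_i'$ for all large $i$. By genericity, $b_i\mathbin\triangle b_i'\in H$ for unboundedly many $i<\kappa$.

On the other hand, $x\subseteq\lambda_{x\cap\kappa}$ for almost all $x$. So if $n$ is large and $\kappa_{n-1}\leq i<\kappa_n$, then $s_n\in\Sigma_i$ and $i\in x_n$. Lemma \ref{lem:decide} now gives $b_i\in H\iff b_i'\in H$. These intervals cover a final segment of $\kappa$, a contradiction.
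\end{proof}

\begin{question}
For $\kappa$-distributive $\Q$, can the assumption $|\Q|\leq\lambda$ be removed from Theorem \ref{thm:cofkappa}?
\end{question}

\subsection{Main Theorem \ref{main1}}
\begin{proof}[Proof of Main Theorem \ref{main1}]
The implication $(1)\Rightarrow(2)$ is immediate.

Assume (2). Since $\lambda^+$ is preserved, $\mu\leq\lambda$, and Theorem \ref{thm:collapse} gives (a). The forcing $Pr(\U)$ is $\lambda^+$-cc and has size at most $2^\lambda$, so there are at most $2^\lambda$ nice names for subsets of $\kappa$. The product adds $\nu$ distinct subsets of $\kappa$, and hence $\nu\leq2^\lambda$. If $\cf(\lambda)=\kappa$, then $\lambda$ is a strong limit. As the product adds an $Add(\kappa,\nu)$-generic, Theorem \ref{thm:cofkappa} gives $\nu<\lambda$. Thus (3) holds.

Assume (3). If $\cf(\lambda)>\kappa$, apply Theorem \ref{thm:positive}. If $\cf(\lambda)=\kappa$, then $\mu,\nu<\lambda$ and $\lambda$ is a strong limit. By Lemma \ref{lem:trees}, a $(\mu,\nu)$-iteration has a dense subset of size at most $(\mu+\nu)^{<\kappa}<\lambda$, so Fact \ref{fact:small} applies.
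\end{proof}

\section{The cardinal arithmetic assumption}

In this section $\lambda>\kappa$ is regular. We isolate a combinatorial principle which prevents $Pr(\U)$ from adding a Cohen subset of $\kappa$, and then force it.

\subsection{A bounding principle}

\begin{definition}
Let $F$ be a partial function from $\lambda$ to $\kappa$, and let $\xi<\kappa$. An ordinal $\alpha<\lambda$ is \emph{$\xi$-low for $F$} if one of the following holds:
\begin{enumerate}
\item[(L1)] $\alpha\in\dom(F)$ and $F(\alpha)<\xi$;
\item[(L2)] $\omega<\cf(\alpha)<\kappa$, and there is a club in $\alpha$ all of whose points of cofinality $\omega$ satisfy (L1).
\end{enumerate}
The principle $(*)$ states that for every $h\colon\lambda\times\kappa\to\kappa$ there are $F\colon\lambda\to\kappa$ and $f\colon\kappa\to\kappa$ such that $h(\alpha,\xi)<f(\xi)$ whenever $\alpha$ is $\xi$-low for $F$.
\end{definition}

\begin{lemma}\label{lem:star}
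Assume $(*)$.
\begin{enumerate}
\item Any $\lambda$ functions from $\kappa$ to $\kappa$ are eventually dominated by a single function.
\item If $j$ is the ultrapower embedding of a normal ultrafilter on $P_\kappa(\lambda)$, then $\{j(f)(\kappa)\mid f\colon\kappa\to\kappa\}$ is cofinal in $j(\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $h(\alpha,\xi)<f(\xi)$ for all $\xi>F(\alpha)$.

For (2), let $\zeta<j(\kappa)$ and $\delta=\sup j[\lambda]$. By Fact \ref{fact:solovay}(2), $\zeta=j(h_0)(\delta)$ for some $h_0\colon\lambda\to\kappa$. Apply $(*)$ to $h(\alpha,\xi)=h_0(\alpha)$, obtaining $F$ and $f$. In $M$, we have $\omega<\cf(\delta)=\lambda<j(\kappa)$. A limit point of $j[\lambda]$ of cofinality $\omega$ has the form $j(\beta)$, and $j(F)(j(\beta))=F(\beta)<\kappa$. So $\delta$ is $\kappa$-low for $j(F)$, and $\zeta<j(f)(\kappa)$.
\end{proof}

The construction of a cofinal $\omega$-sequence in the next proof is modeled on the one at the end of \cite[Section 4]{BGo}.

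\begin{proposition}\label{prop:bounding}
Assume $(*)$. Let $\U$ be a normal ultrafilter on $P_\kappa(\lambda)$, let $G\subseteq Pr(\U)$ be generic, and suppose that $\kappa$ is regular in $N$, where $V\subseteq N\subseteq V[G]$. Then every club of $\kappa$ in $N$ contains a club from $V$. In particular, $V[G]$ contains no $V$-generic filter for $Add(\kappa,1)$.
\end{proposition}
\begin{proof}
Let $C\in N$ be a club, with name $\dot C$, and put $C_s=\{i<\kappa\mid s\Vdash^*i\in\dot C\}$. By Lemma \ref{lem:decide}, $C\cap\kappa_n=C_{s_n}\cap\kappa_n$ for all large $n$. By Lemma \ref{lem:star}(1), there are in $V$ a function $g\colon\kappa\to\kappa$ and ordinals $\beta_s<\kappa$ such that
\[C_s\cap(i,g(i))\neq\emptyset\quad\text{for all }i\in C_s\setminus\beta_s.\]
Here, if $C_s$ is bounded, we take $\beta_s$ above it. Let
\[W=\{i\in C\mid C\cap(i,g(i))=\emptyset\}\in N.\]
For large $n$, the ordinal $\kappa_n$ is closed under $g$, and therefore $W\cap\kappa_n\subseteq\beta_{s_n}$.

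The $\lambda$ many ordinals $[x\mapsto\beta_{s^\frown x}]_\U$ are bounded in $j(\kappa)$, by the closure of $M$. By Lemma \ref{lem:star}(2), they are below $j(f)(\kappa)$ for a single $f\colon\kappa\to\kappa$ in $V$, which we may take to be nondecreasing. Thus $\beta_{s_{n+1}}<f(\kappa_n)$ for large $n$, and there is $m$ such that
\[W\cap\kappa_{n+1}\subseteq f(\kappa_n)\quad\text{for all }n\geq m.\]
If $W$ is unbounded, define $\xi_0=\kappa_m$ and $\xi_{k+1}=\min(W\setminus f(\xi_k))$. This sequence lies in $N$, and by induction $\xi_k\geq\kappa_{m+k}$. This contradicts the regularity of $\kappa$ in $N$.

So $W\subseteq i_0$ for some $i_0\in C$. Let $\zeta>i_0$ be closed under $g$. If $\zeta\notin C$, then $i=\max(C\cap\zeta)$ exists and belongs to $W\setminus i_0$, which is impossible. Hence $C$ contains a club from $V$.

Finally, $Add(\kappa,1)$ preserves the regularity of $\kappa$, and the club of limit points of a Cohen subset of $\kappa$ contains no club from $V$.
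\end{proof}

\subsection{Forcing the principle}
Let $\kappa$ be inaccessible and let $\chi=2^\lambda$. We define forcings $\A_\epsilon$ for $\epsilon\leq\chi$, and $\A_\beta$-names $\dot h_\beta$ for functions from $\lambda\times\kappa$ to $\kappa$ for $\beta<\chi$. The names are chosen by bookkeeping, as explained below. A condition in $\A_\epsilon$ is a function $p$ with $\dom(p)\in P_\kappa(\epsilon)$, whose values $p(\beta)=(F^p_\beta,f^p_\beta)$ satisfy:
\begin{enumerate}
\item[(i)] $F^p_\beta$ maps a closed subset of $\lambda$ of size less than $\kappa$ into $\kappa$;
\item[(ii)] $f^p_\beta$ maps an ordinal below $\kappa$ into $\kappa$;
\item[(iii)] $p\res\beta\in\A_\beta$, and if $\xi\in\dom(f^p_\beta)$ and $\alpha$ is $\xi$-low for $F^p_\beta$, then $p\res\beta\Vdash\dot h_\beta(\alpha,\xi)<f^p_\beta(\xi)$.
\end{enumerate}
The order is coordinatewise extension. If $p'\leq p\res\beta$ in $\A_\beta$, then $p'\cup p\res[\beta,\epsilon)$ is a condition. So $\A_\beta$ is a regular suborder of $\A_\epsilon$. Put $\A=\A_\chi$.

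We will use the following observation. If $\alpha$ satisfies (L2) for $F$, then $\alpha$ is a limit point of $\dom(F)$. If moreover $F'\subseteq F$ has a closed domain which is unbounded in $\alpha$, then $\alpha$ satisfies (L2) for $F'$.

\begin{lemma}\label{lem:A}
Each $\A_\epsilon$ is $\kappa$-strategically closed and $\kappa^+$-cc.
\end{lemma}
\begin{proof}
At nonlimit rounds, Good repeats the last condition. At a limit round $i<\kappa$, Good takes coordinatewise unions. At each coordinate $\beta$, Good then closes the domain of the first function, giving every new point the value $\dom(f_i)$. Here $(F_l,f_l)$ denotes coordinate $\beta$ of Good's move at round $l\leq i$, read as $(\emptyset,\emptyset)$ if it is undefined.

We verify (iii) by induction on $\beta$. It suffices to show that if $\xi\in\dom(f_i)$ and $\alpha$ is $\xi$-low for $F_i$, then $\alpha$ is $\xi$-low for some $F_l$ with $l<i$. This is clear for (L1), as the new values exceed $\xi$. Suppose that a club $E\subseteq\alpha$ witnesses (L2). By the observation, we may assume that
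\[\alpha_l=\sup(\dom(F_l)\cap\alpha)<\alpha\quad\text{for all }l<i.\]
The sequence $\langle\alpha_l\mid l<i\rangle$ is nondecreasing, continuous and cofinal in $\alpha$. So $\cf(i)>\omega$. Choose $l_0<l_1<\cdots<i$ such that $\xi\in\dom(f_{l_0})$ and $E$ meets each interval $(\alpha_{l_k},\alpha_{l_{k+1}})$. Let $l=\sup_kl_k<i$. Then $\alpha_l$ belongs to $E$, has cofinality $\omega$, and was a new point at round $l$. Hence $F_i(\alpha_l)=\dom(f_l)>\xi$, contrary to the choice of $E$.

Given $\kappa^+$ conditions, the $\Delta$-system lemma yields two of them, $p$ and $q$, such that for every $\beta\in\dom(p)\cap\dom(q)$ we have $f^p_\beta=f^q_\beta$ and $F^p_\beta\cup F^q_\beta$ is a function. By the observation, an ordinal which is $\xi$-low for this union is $\xi$-low for one of its two parts. So the coordinatewise union of $p$ and $q$ is a condition.
\end{proof}

We have $|\A|\leq\chi=\chi^\lambda$ and $\cf(\chi)>\lambda$. By the chain condition, we can therefore choose the names so that every function from $\lambda\times\kappa$ to $\kappa$ in the final extension is named by some $\dot h_\beta$. For a generic $K\subseteq\A$, let $F_\beta$ and $f_\beta$ be the unions of the $F^p_\beta$ and of the $f^p_\beta$ over $p\in K$.

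\begin{lemma}\label{lem:generic}
The following hold in $V[K]$, for $\beta<\chi$ and $\xi<\kappa$.
\begin{enumerate}
\item $\dom(F_\beta)=\lambda$ and $\dom(f_\beta)=\kappa$.
\item If $\alpha$ is $\xi$-low for $F_\beta$, then there is $p\in K$ such that $\xi\in\dom(f^p_\beta)$ and $\alpha$ is $\xi$-low for $F^p_\beta$. Consequently $(*)$ holds.
\item If $\alpha\leq\lambda$ and $\cf(\alpha)\geq\kappa$, then every club in $\alpha$ contains a point $\zeta$ of cofinality $\omega$ with $F_\beta(\zeta)>\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A new point can always be added to $\dom(F^p_\beta)$ with the value $\dom(f^p_\beta)$. To extend $f^p_\beta$ to a domain $\xi'<\kappa$, first extend $p\res\beta$ to decide $\dot h_\beta$ on $\dom(F^p_\beta)\times\xi'$, and then choose large enough values. This suffices, since all low points lie in the closed set $\dom(F^p_\beta)$.

(2) Lowness has a witness of size less than $\kappa$. By distributivity and (1), this witness belongs to $V$ and is contained in $\dom(F^p_\beta)$ for some $p\in K$ with $\xi\in\dom(f^p_\beta)$. Now $(*)$ follows from (iii).

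(3) Let $p$ force that $\dot E$ is a club in $\alpha$, and assume that $\xi\in\dom(f^p_\beta)$. Play the game from $p$, with Good following the strategy of Lemma \ref{lem:A}. At round $k<\omega$, the current domain of the first function at $\beta$ is bounded in $\alpha$. Bad forces some $\zeta_k\in\dot E$ above this bound, and ensures that $\zeta_k$ is in the domain. Then $\zeta=\sup_k\zeta_k<\alpha$ is a new point at round $\omega$. Good's move at that round forces $\zeta\in\dot E$ and $F_\beta(\zeta)>\xi$.
\end{proof}

\subsection{Main Theorem \ref{main2}}
\begin{proof}[Proof of Main Theorem \ref{main2}]
We use Laver's preparation \cite{Lav}, with strategic closure in place of directed closure. Let $\ell\colon\kappa\to V_\kappa$ be a Laver function. Let $\mathbb L$ be the following Easton support iteration of length $\kappa$. Suppose that $\alpha$ is inaccessible, $\ell[\alpha]\subseteq V_\alpha$, and $\ell(\alpha)=(\dot\Q,\Theta)$, where $\dot\Q$ is an $\mathbb L_\alpha$-name for an $\alpha$-strategically closed forcing and $\Theta$ is an ordinal. Then we force with $\dot\Q$ at stage $\alpha$. All other stages are trivial.

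The forcing $\mathbb L$ is $\kappa$-cc, has size $\kappa$, and preserves the inaccessibility of $\kappa$. Let $L*K$ be generic for $\mathbb L*\dot\A$. By Lemma \ref{lem:A} and a count of nice names, cofinalities $\geq\kappa$ and the value of $2^\lambda$ are preserved. By Lemma \ref{lem:generic}, $(*)$ holds in $V[L][K]$. In view of Proposition \ref{prop:bounding}, it remains to show that $\kappa$ is supercompact there.

Fix $\lambda'\geq\lambda$ and a sufficiently large cardinal $\Theta$. Take a $\Theta$-supercompactness embedding $j\colon V\to M$ with $j(\ell)(\kappa)=(\dot\A,\Theta)$. Then $j(\mathbb L)=\mathbb L*\dot\A*\dot{\mathbb R}$, where $\mathbb R$ is $(\Theta+1)$-strategically closed in $M[L][K]$, and hence in $V[L][K]$. After forcing with $\mathbb R$, we lift $j$ to $j\colon V[L]\to M^*$, where $M^*$ is closed under $\Theta$-sequences in that extension and contains $K$.

Define $q\in M^*$, with domain $j[\chi]$, as follows. For $\beta<\chi$, put $f^q_{j(\beta)}=f_\beta$. The domain of $F^q_{j(\beta)}$ is the closure of $j[\lambda]$. Its value at $j(\alpha)$ is $F_\beta(\alpha)$, and its value at every other point is $\kappa$. Conditions have size less than $\kappa$, so $q$ extends $j(p)$ coordinatewise for every $p\in K$. Clauses (i) and (ii) for membership in $j(\A)$ are clear. We verify (iii) by induction on $\beta$.

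Suppose that $\xi<\kappa$ and that $\alpha^*$ is $\xi$-low for $F^q_{j(\beta)}$ in $M^*$. We claim that $\alpha^*=j(\alpha)$ for some $\alpha$ which is $\xi$-low for $F_\beta$. This is clear in case (L1). In case (L2), let $E$ be a witnessing club. We have $\alpha^*=\sup j[\alpha]$ for some $\alpha\leq\lambda$ of uncountable cofinality. The set
\[\{\zeta<\alpha\mid\zeta\text{ is a limit and }\sup j[\zeta]\in E\}\]
is a club in $\alpha$, and it belongs to $V[L][K]$ by the closure of $\mathbb R$. Each of its points $\zeta$ of cofinality $\omega$ satisfies $j(\zeta)=\sup j[\zeta]\in E$, and so $F_\beta(\zeta)<\xi$. By Lemma \ref{lem:generic}(3), $\cf(\alpha)<\kappa$. Hence $\alpha^*=j(\alpha)$ and $\alpha$ is $\xi$-low for $F_\beta$, as claimed.

Take $p\in K$ as in Lemma \ref{lem:generic}(2). By elementarity,
\[j(p)\res j(\beta)\Vdash j(\dot h_\beta)(\alpha^*,\xi)<f_\beta(\xi).\]
By induction $q\res j(\beta)$ is a condition, and it extends $j(p)\res j(\beta)$. This proves (iii).

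Thus $q\in j(\A)$ is a lower bound for $j[K]$. Force with $j(\A)$ below $q$ and lift $j$ to $V[L][K]$. From $j[\lambda']$ we derive a normal $V[L][K]$-ultrafilter on $P_\kappa(\lambda')$. Neither $\mathbb R$ nor $j(\A)$ adds $\Theta$-sequences of ordinals, so this ultrafilter belongs to $V[L][K]$.
\end{proof}

Main Theorem \ref{main2} shows that some assumption is needed in Theorem \ref{thm:positive}. It does not show that the conclusion of that theorem implies $2^{<\lambda}=\lambda$.

\begin{question}
Suppose that $\lambda$ is not exceptional and $2^{<\lambda}>\lambda$. For which normal ultrafilters $\U$ on $P_\kappa(\lambda)$ is every $(\lambda,2^\lambda)$-iteration a projection of $Pr(\U)$?
\end{question}

\end{document}
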